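\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dS}{\mathbf{dS}^2}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\Fa}{\mathcal{F}_\alpha}
\newcommand{\Fb}{\mathcal{F}_\beta}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title[De-Sitter tori with several singularities]{Rigidity and flexibility of
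de-Sitter tori with several singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mion-Mouton proved that a de-Sitter torus with one conical singularity and
minimal lightlike foliations is determined by its angle and by the topological
type of its lightlike bi-foliation. We find all the lists of angles for which
this rigidity holds. It holds for any number of singularities if exactly one
angle is positive. If two angles or more are positive, then almost every marked
linear bi-foliation carries a continuum of non-isometric de-Sitter structures.
We also show that every minimal linear bi-foliation is realized, with arbitrary
singular points and arbitrary angles of positive sum.
\end{abstract}

\maketitle

\section{Introduction}

The conformal class of a Lorentzian surface is encoded by its two lightlike
foliations. The uniformization problem thus asks whether a given pair of
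foliations comes from a metric of constant curvature, and from how many.
Mion-Mouton \cite{MM} raised this question for de-Sitter tori with conical
singularities, and answered it for minimal foliations and a single singularity.
His proof rests on the monotonicity of the rotation number in one-parameter
families. He explains that several singularities call for another method, and
mentions work in progress with Ghazouani on this case.

The goal of this paper is to decide the rigidity question for every number of
singularities and every list of angles. The answer depends only on the number of
\emph{positive} angles.

\subsection{Singular de-Sitter tori}
We follow the definitions and sign conventions of \cite{MM}. The de-Sitter space
$\dS$ is the complement of the diagonal in $\R\mathbf{P}^1\times\R\mathbf{P}^1$,
with the $\PSL$-invariant metric $4\,\dd x\,\dd y/(x-y)^2$. In the coordinates
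$(\xi,\eta)=(-1/x,y)$, the stabilizer of the origin consists of the maps
$(\xi,\eta)\mapsto(e^{-\theta}\xi,e^{\theta}\eta)$. The \emph{standard singularity
of angle $\theta\in\R$}, which goes back to \cite{BBS}, is obtained by slitting
$\dS$ along $\{\xi>0,\eta=0\}$ and gluing the upper lip to the lower one by this
map. It has therefore local coordinates in which the metric is
\begin{equation}\label{eq:cone}
 \frac{4k\,\dd\xi\,\dd\eta}{(1+k\xi\eta)^2},\qquad
 \text{where $k=e^{-\theta}$ on $\{\xi>0>\eta\}$ and $k=1$ elsewhere.}
\end{equation}
The angle $0$ corresponds to a regular point.

A \emph{singular $\dS$-structure} on a topological torus is a
$(\PSL,\dS)$-structure on the complement of finitely many points, each of which
is a standard singularity. The horizontal and vertical lines of the charts define
two transverse oriented topological foliations $(\Fa,\Fb)$ of the whole torus,
the \emph{lightlike bi-foliation}. By the Gau{\ss}-Bonnet formula of \cite{MM},
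the area is the sum of the angles. At least one angle is thus positive.

\subsection{Geometric rigidity of lightlike bi-foliations}
A \emph{marked equivalence} between two singular $\dS$-tori is a homeomorphism
which sends oriented $\alpha$-leaves to oriented $\alpha$-leaves, oriented
$\beta$-leaves to oriented $\beta$-leaves, and each point to a point of the same
angle. A foliation is \emph{minimal} if all its leaves are dense.

\begin{theoremintro}\label{thm:A}
Let $S_1$ and $S_2$ be singular $\dS$-tori with minimal lightlike foliations,
having one singularity of positive angle and any number of singularities of
negative angle. Then every marked equivalence from $S_1$ to $S_2$ is an isometry.
\end{theoremintro}

There is no arithmetic condition on the foliations and no bound on the angles,
and several singularities may lie on one leaf. The case without negative angle is
\cite[Theorem A]{MM}, of which we obtain a new proof.\footnote{The requirement
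that singular points be sent to singular points is implicit in the statement of
\cite{MM}. It is needed, since all translations preserve a linear bi-foliation.}

\subsection{Existence and multiplicity of structures with a given bi-foliation}
A pair of transverse minimal topological foliations of the torus is the image of
a pair of linear foliations by a homeomorphism \cite[Theorem 1]{AGK}. We may
therefore start from a linear bi-foliation. The next result is a Lorentzian
counterpart of Troyanov's theorem \cite{Tro}. For $n=1$ it corresponds to
\cite[Theorem B]{MM}.

\begin{theoremintro}\label{thm:B}
Let $(\Fa,\Fb)$ be two transverse oriented linear foliations of $\mathbf{T}^2$
with irrational slopes. Let $p_1,\dots,p_n$ be distinct points, and let
$\theta_1,\dots,\theta_n$ be non-zero real numbers of positive sum. Then there is
a singular $\dS$-structure on $\mathbf{T}^2$, oriented by $(\Fa,\Fb)$, whose
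lightlike bi-foliation is $(\Fa,\Fb)$ and whose singularities are the $p_i$, with
angles $\theta_i$. It is unique if only one $\theta_i$ is positive.
\end{theoremintro}

The Riemannian analogy suggests that uniqueness should hold for all angles. It
fails in every remaining case, however small the angles are.

\begin{theoremintro}\label{thm:C}
Let $\theta_1,\dots,\theta_n$ be non-zero real numbers of positive sum, at least
two of which are positive. Then for almost every pair of slopes and almost every
$(p_1,\dots,p_n)$, there is a continuum of pairwise non-isometric structures as
in Theorem \ref{thm:B}.
\end{theoremintro}

\begin{corollaryintro}
Let $\theta_1,\dots,\theta_n$ be non-zero real numbers of positive sum. The
singular $\dS$-tori with these angles and with minimal lightlike foliations are
determined up to isometry by their marked equivalence class if, and only if,
exactly one $\theta_i$ is positive.
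\end{corollaryintro}

Theorem \ref{thm:flex} gives an explicit sufficient condition on the slopes. We do
not describe the null set of data left aside by Theorem \ref{thm:C}.

\subsection{Methods, and strategies of the main proofs}
We keep the bi-foliation linear and take the area measure $m$ as the unknown. It
need not have a density, but it solves in a natural sense the hyperbolic
Liouville equation
$\partial_x\partial_y\log m=\sum\theta_i\delta_{p_i}-m$.
Existence follows from a fixed point theorem and from a version of Denjoy's
inequality (see \cite{Her} for the classical one).

To compare two solutions, we present the torus as a union of two rectangles based
at the positive singularity, and run Rauzy induction in both directions of time.
We construct an energy which increases along the induction and tends to $0$ at
both ends. Its main increment is a relative entropy plus a signed count of
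ordered pairs of points. This increment is non-negative because the rectangles
being cut contain only negative angles. Two earlier ideas are behind this
construction. One is the use of relative entropy to prove uniqueness of
one-dimensional Gibbs states \cite{BLP}. The other is Starr's observation that
entropy and the count of inversions lead to the hyperbolic Liouville equation, in
the Mallows model of random permutations \cite{Sta,SW}.

For Theorem \ref{thm:C}, a large partial quotient of a slope makes the torus look
like a long cylinder with closed timelike cross-sections. The area concentrates
near one cross-section, and two positive singularities allow two stable positions
for it. We show that this binary choice can be made independently at infinitely
many scales.

\subsection{Connection with circle diffeomorphisms with breaks}
The first-return maps of the lightlike foliations are piecewise M\"obius circle
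maps, with breaks given by the angles \cite{MM}. For circle diffeomorphisms with
one break, $\mathcal{C}^1$-rigidity holds for almost every rotation number
\cite{KKM}. For several breaks, renormalization has an invariant symplectic form
\cite{GK} and a time-reversing duality \cite{Tep}. Goncharuk, Gorbovickis and
Yampolsky \cite{GGY} proved its hyperbolicity, and a rigidity theorem, for small
breaks and bounded combinatorics. These works concern conjugacies of a single
circle map, and we do not use them. Note that the examples of Theorem \ref{thm:C}
have unbounded combinatorics.

\subsection{Organization of the paper}
Section \ref{sec:measures} translates singular $\dS$-structures into measures,
and Section \ref{sec:existence} proves existence. The inequality which drives the
rigidity is proved in Section \ref{sec:inequality}. The proofs of Theorems
\ref{thm:A} and \ref{thm:B} are concluded in Section \ref{sec:rigidity}, and
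Theorem \ref{thm:C} is proved in Section \ref{sec:flexibility}.

\subsection*{Some notation and a standing assumption}
After a linear change of coordinates, the torus is $T=\R^2/\Lambda$, the foliation
$\Fa$ is horizontal and $\Fb$ is vertical. \emph{The lattice $\Lambda$ has no
non-zero vector on the axes}, and has covolume $1$ unless stated otherwise.
Measures on $T$ are identified with $\Lambda$-invariant measures on $\R^2$, and
$\|\kappa\|$ is the total variation of $\kappa$ on $T$. A \emph{rectangle} is a set
$(x,x']\times(y,y']$. The \emph{mixed increment} of a function $u$ on it is
$u(x',y')-u(x,y')-u(x',y)+u(x,y)$. We write $A\asymp B$ if $A/B$ lies between two
positive constants.

\section{Singular de-Sitter tori as measures}\label{sec:measures}

\subsection{The Liouville equation}
The \emph{potential} of a finite signed measure $\kappa$ on $T$ is the function $u$
on $\R^2$ which vanishes on the axes and whose mixed increment on each rectangle
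$W$ is $\kappa(W)$. It is locally bounded, and right-continuous in the sense that
$u(x',y')\to u(x,y)$ when $x'\downarrow x$ and $y'\downarrow y$.

\begin{definition}
For a finite positive measure $m$ on $T$, we write $\Box\log m=\kappa$ if
\[
 m=e^{u}\,\mu\otimes\nu\quad\text{on }\R^2,
\]
where $u$ is the potential of $\kappa$ and $\mu,\nu$ are atomless Radon measures of
full support on $\R$. A \emph{divisor} is a finitely supported signed measure
$\omega$ on $T$ of total mass $\Theta>0$. A \emph{solution for $\omega$} is a measure
$m$ of mass $\Theta$ such that $\Box\log m=\omega-m$.
\end{definition}

Moving the origin adds to $u$ a function of $x$ and a function of $y$, which can be
absorbed in $\mu$ and $\nu$. The definition is thus independent of the origin. For a
bounded interval $I$ we set
\[
 |I|_y=\int_I e^{u(x,y)}\,\dd\mu(x),\qquad\text{so that}\qquad
 m(I\times\dd y)=|I|_y\,\dd\nu(y).
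\]

\begin{lemma}\label{lem:local}
Let $m$ be a solution for $\omega$. Let $Q$ be an open rectangle around a point $p$,
containing no atom of $\omega$ except possibly $p$, and let $\theta=\omega(\{p\})$.
There are continuous increasing coordinates $\xi(x),\eta(y)$ on $Q$, centred at $p$,
in which $m$ is the area of \eqref{eq:cone}. If $\theta=0$, the masses of the four
quadrants of $Q$ at $p$ satisfy
\begin{equation}\label{eq:four}
 (e^{m_{SW}/2}-1)(e^{m_{NE}/2}-1)=(1-e^{-m_{NW}/2})(1-e^{-m_{SE}/2}).
\end{equation}
\end{lemma}

\begin{proof}
Take $p$ as origin and let $F$ be the potential of $m$. On $Q$ we have
$u=\theta\mathbf{1}_{x<0,y<0}-F$. Put $\dd\xi=\dd\mu$ and
$\dd\eta=\frac12e^{\theta\mathbf{1}_{y<0}}\dd\nu$. Then $m=2ke^{-F}\dd\xi\,\dd\eta$,
that is, $F=\int_0^\xi\int_0^\eta 2ke^{-F}$. The function $2\log(1+k\xi\eta)$ solves
the same equation, so it equals $F$ wherever it is defined, by Gr\"onwall's lemma.
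Since $F$ is bounded, it is defined on all of $Q$. Hence
$m=2k(1+k\xi\eta)^{-2}\dd\xi\,\dd\eta$, which is the area of \eqref{eq:cone}. If
$\theta=0$ and $Q=(\xi_-,\xi_+)\times(\eta_-,\eta_+)$, both sides of \eqref{eq:four}
equal $\xi_-\xi_+\eta_-\eta_+$.
\end{proof}

\begin{proposition}\label{prop:dictionary}
Let $\omega=\sum\theta_i\delta_{p_i}$ be a divisor. Taking the area measure is a
bijection from the singular $\dS$-structures on $T$ with lightlike bi-foliation
$(\Fa,\Fb)$ and singularities $p_i$ of angles $\theta_i$, to the solutions for
$\omega$.
\end{proposition}

\begin{proof}
Let $m$ be the area of such a structure. It has mass $\Theta$ by Gau{\ss}-Bonnet. In
a chart \eqref{eq:cone}, $\xi$ is an increasing function of $x$ and $\eta$ one of $y$.
The logarithm of the density of $m$ is $\log 2k-2\log(1+k\xi\eta)$, whose mixed
derivative is $\theta\delta_0-m$. So if $u$ is the potential of $\omega-m$, the measure
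$e^{-u}m$ is locally a product. It is then globally a product: its masses on the
cells of any fine enough grid of a square form a positive matrix whose adjacent
$2\times2$ minors vanish, hence a matrix of rank one. Thus $m$ is a solution.

Next, the area of a rectangle of $\dS$ is twice the logarithm of the cross-ratio of
its four coordinates. A local homeomorphism of $\dS$ which preserves the area and
the oriented foliations has the form $(g_1(x),g_2(y))$ and preserves these
cross-ratios. Fixing three coordinates at a time, we see that $g_1$ and $g_2$ are
locally restrictions of one element of $\PSL$. This proves injectivity. It also
shows that the charts which Lemma \ref{lem:local} attaches to a solution form a
singular $\dS$-atlas, which proves surjectivity.
\end{proof}

\begin{lemma}\label{lem:riccati}
Let $m$ be a solution and $x>0$. Away from the heights of the atoms of $\omega$ in
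$[-x,x]\times\R$, the functions $y\mapsto|(0,x]|_y$ and $y\mapsto|(-x,0]|_y$ are
continuous, and
\[
 \dd\log|(0,x]|_y=-\tfrac12\,m((0,x]\times\dd y),\qquad
 \dd\log|(-x,0]|_y=\tfrac12\,m((-x,0]\times\dd y).
\]
\end{lemma}

\begin{proof}
Let $g(t,y)=\int_0^te^{u(\cdot,y)}\dd\mu$ for $|t|\le x$. Away from these heights
$\dd_yu=-g\,\dd\nu$. Therefore
$\dd_yg=-\big(\int_0^tg\,e^u\dd\mu\big)\dd\nu=-\frac12g^2\,\dd\nu$.
\end{proof}

\subsection{Bounded distortion}
Let $\lambda=(\lambda_1,\lambda_2)\in\Lambda$ be primitive. The linear form
$\lambda_2x-\lambda_1y$ maps $\Lambda$ onto $\Z$ with kernel $\Z\lambda$. Consider a
rectangle of width $w$ and height $h$, with $w\le|\lambda_1|$ or $h\le|\lambda_2|$. It
contains at most one lift of a given point of $T$ on each level of this form,
hence at most
\begin{equation}\label{eq:count}
 1+w|\lambda_2|+h|\lambda_1|
\end{equation}
lifts in all. We say that $\lambda$ is \emph{short} if it is primitive and
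$|\lambda_1\lambda_2|\le1$.

\begin{lemma}\label{lem:denjoy}
Assume that $\Box\log m=\kappa$, and let $\lambda,\lambda'\in\Lambda$.
\begin{enumerate}
\item We have $\dd\nu(y+\lambda_2)=e^{j_\lambda(y)}\dd\nu(y)$ for a unique function of
the form $j_\lambda(y)=j_\lambda(0)+u(-\lambda_1,y)$. Moreover
\[
 |I+\lambda_1|_{y+\lambda_2}=e^{-j_\lambda(y)}|I|_y,\qquad
 j_{\lambda+\lambda'}(y)=j_\lambda(y)+j_{\lambda'}(y+\lambda_2).
\]
\item If $\lambda$ is short then $|j_\lambda|\le7\|\kappa\|$, and the translates of $m$
by $(\lambda_1,0)$ and by $(0,\lambda_2)$ lie between $e^{-7\|\kappa\|}m$ and
$e^{7\|\kappa\|}m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $u(x,y)-u(x+\lambda_1,y+\lambda_2)$ has zero mixed increments, so it is
the sum of $u(-\lambda_1,y)$ and of a function of $x$. The invariance of $m$ gives the
first claim. The two identities follow almost everywhere, and then everywhere by
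right-continuity.

(2) The density of $m(\cdot+(0,\lambda_2))$ with respect to $m$ is $e^\ell$, where
\[
 \ell(x,y)=u(x,y+\lambda_2)-u(x,y)+j_\lambda(y).
\]
This function is $\Lambda$-periodic, again by right-continuity. Its increment along a
horizontal segment of length $w$ is, up to sign, the $\kappa$-mass of a rectangle of
size $w\times|\lambda_2|$. By the periodicity of $\kappa$, its increment along a vertical
segment of length $h$ is, up to sign, the $\kappa$-mass of a rectangle of size
$|\lambda_1|\times h$.

Every vector is congruent modulo $\Lambda$ to some $(w,h)$ with $|h|\le|\lambda_2|$ and
$|\lambda_2w-\lambda_1h|\le1$, hence $|\lambda_2w|\le2$. By \eqref{eq:count}, the
oscillation of $\ell$ is at most $(4+3)\|\kappa\|$. Since $\int_Te^\ell\dd m=m(T)$, we
get $|\ell|\le7\|\kappa\|$. Finally $j_\lambda=\ell(0,\cdot)$, and
$(\lambda_1,0)\equiv-(0,\lambda_2)$ modulo $\Lambda$.
\end{proof}

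\section{Realization of bi-foliations: existence results}\label{sec:existence}

\begin{lemma}\label{lem:closed}
Assume that $\Box\log m_k=\kappa_k^+-\kappa_k^-$, and that the positive measures
$m_k,\kappa_k^+,\kappa_k^-$ converge weakly on $T$ to $m\neq0,\kappa^+,\kappa^-$. Then
$\Box\log m=\kappa^+-\kappa^-$. In particular, the set of solutions for a given divisor
is weakly compact.
\end{lemma}

\begin{proof}
The bounds on translates of Lemma \ref{lem:denjoy}(2) are uniform in $k$, so they hold
for $m$. By Minkowski's theorem there are infinitely many short vectors with
$|\lambda_1|\le1$. A vertical segment of positive $m$-mass would thus have infinitely
many disjoint translates in a compact set, with masses bounded below. Hence vertical
lines are $m$-null, and so are horizontal ones.

Let $H$ be the union of the countably many horizontal and vertical lines charged by
$\kappa^++\kappa^-$, and take the origin outside of $H$. The potentials $u_k$ of
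$\kappa_k^+-\kappa_k^-$ are locally uniformly bounded. If $u$ is the potential of
$\kappa^+-\kappa^-$, then $u_k(z_k)\to u(z)$ whenever $z_k\to z\notin H$. Since
$m(H)=0$, the product measures $e^{-u_k}m_k$ converge vaguely to $e^{-u}m$, which is
therefore a product $\mu\otimes\nu$. The factors have no atoms. Their supports are
invariant under the projections of $\Lambda$ to the axes, which are dense, so they have
full support.
\end{proof}

We allow the divisor to depend on the unknown, as this will be needed in Section
\ref{sec:flexibility}.

\begin{proposition}\label{prop:existence}
Let $\mathcal{M}$ be the set of positive measures of mass $\Theta>0$ on $T$, with the
weak topology. Let $m\mapsto\omega_m$ be a continuous map from $\mathcal{M}$ to the
divisors of mass $\Theta$ supported in a fixed finite set. Then some
$m\in\mathcal{M}$ is a solution for $\omega_m$.
\end{proposition}

\begin{proof}
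The non-trivial characters of $T$ are the $e^{2i\pi(\lambda_2x-\lambda_1y)}$ with
$\lambda\in\Lambda\setminus\{0\}$. The operator $\partial_x\partial_y$ multiplies them by
$4\pi^2\lambda_1\lambda_2\neq0$. Let $K_k$ be the Fej\'er kernels of $T$. For
$m\in\mathcal{M}$ there is thus a unique trigonometric polynomial $v$ of mean zero with
$\partial_x\partial_yv=K_k*(\omega_m-m)$.

The map $m\mapsto\Theta e^v\dd x\,\dd y/\int_Te^v$ is continuous on the compact convex
set $\mathcal{M}$. By the Schauder--Tychonoff theorem it has a fixed point $m_k$, and
\[
 \Box\log m_k=K_k*\omega_{m_k}^+-K_k*(\omega_{m_k}^-+m_k),
\]
where $\omega^\pm$ are the positive and negative parts of $\omega$. By Lemma
\ref{lem:closed}, any limit point $m$ of $(m_k)$ satisfies $\Box\log m=\omega_m-m$.
\end{proof}

With a constant map $\omega_m$, Propositions \ref{prop:existence} and
\ref{prop:dictionary} give the existence part of Theorem \ref{thm:B}.

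\section{An entropy inequality for two adjacent strips}\label{sec:inequality}

This section is about functions of one variable. Later, $L(y)$ and $R(y)$ will be the
areas of two adjacent vertical strips below the height $y$.

\begin{definition}
A \emph{profile} on $[0,b]$ is a pair $(L,R)$ of continuous strictly increasing
functions vanishing at $0$, with $\dd R=h\,\dd L$, where $h\colon[0,b)\to(0,\infty)$ is
such that
\[
 \log h+\tfrac12(L+R)
\]
is a non-increasing right-continuous function taking finitely many values. The
\emph{drop} of the profile at $y\in(0,b)$ is $\log h(y^-)-\log h(y)\ge0$.
\end{definition}

Let $(L_1,R_1)$ and $(L_2,R_2)$ be two profiles on $[0,b]$. We write $\Delta A=A_1-A_2$
for any quantity $A$, and set
\begin{equation}\label{eq:defD}
 D=\int\Delta\log\frac1{1+h}\;\dd\Delta L+\int\Delta\log\frac h{1+h}\;\dd\Delta R,
 \qquad \cD=D+\int\Delta L\;\dd\Delta R .
\end{equation}
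The term $D$ is the symmetrized relative entropy of the choice between left and right,
given the height.

\begin{proposition}\label{prop:inequality}
We have $\cD\ge0$. Moreover, for all $\gamma,\delta\in(0,1]$ there is a constant
$C=C(\gamma,\delta)$ with the following properties.
\begin{enumerate}
\item If $h_1,h_2\ge\gamma$, then $\Delta L(b)^2\le2\cD/\gamma$.
\item Assume that the $i$-th profile has a drop at least $\delta$ at $y_0$. Then
\begin{align*}
 |\Delta L(y_0)|&\le C(\cD+\sqrt{\cD})&&\text{if }h_i(y_0)\ge\gamma,\\
 |\Delta R(b)-\Delta R(y_0)|&\le C(\cD+\sqrt{\cD})&&\text{if }h_i(y_0^-)\le1/\gamma.
\end{align*}
\item If $\cD=0$, there is an increasing homeomorphism $\psi$ of $[0,b]$ with
$L_1=L_2\circ\psi$ and $R_1=R_2\circ\psi$. It fixes every point where a profile has a
positive drop.
\end{enumerate}
\end{proposition}

\begin{proof}
We write $\cD$ as a sum of three non-negative terms. The functions $h_i$ are strictly
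decreasing. Let $\hat L_i(t)$ be the $\dd L_i$-measure of $\{h_i>t\}$, so that
\[
 \int_0^\infty\hat L_i\hat L_j\,\dd t=\iint\min(h_i(y),h_j(y'))\,\dd L_i(y)\,\dd L_j(y').
\]
On the other hand,
\[
 \int\Delta L\,\dd\Delta R=\sum_{i,j}(-1)^{i+j}\iint_{y<y'}h_j(y')\,\dd L_i(y)\,\dd L_j(y').
\]
Here each pair of points is weighted by the value of $h$ at the upper one. This is the
smaller of the two values, except for the pairs in
$\Omega=\{(y,y'):(h_1(y)-h_2(y'))(y-y')>0\}$. Hence
\begin{equation}\label{eq:area}
 \int\Delta L\,\dd\Delta R=\frac12\int_0^\infty(\Delta\hat L)^2\dd t-M,\qquad
 M=\iint_\Omega|h_1(y)-h_2(y')|\,\dd L_1(y)\,\dd L_2(y').
\end{equation}

Let $J(y)$ be the open interval between $h_1(y)$ and $h_2(y)$. From the identity
\[
 \int_{h_1}^{h_2}\frac{t-h_1}{t(1+t)}\,\dd t
 =\Delta\log\frac1{1+h}+h_1\,\Delta\log\frac h{1+h}
\]
and the symmetric one, we get
\[
 D=D_1+D_2,\qquad D_i=\int\dd L_i(y)\int_{J(y)}\frac{|t-h_i(y)|}{t(1+t)}\,\dd t .
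\]
Now $(y,y')\in\Omega$ if and only if $h_2(y')\in J(y)$. Between two drops we have
$\dd h_2=-\frac12h_2(1+h_2)\dd L_2$, so the image of $\dd L_2$ under $h_2$ is the
measure $2\,\dd t/(t(1+t))$ restricted to the range of $h_2$. The part of $D_1$ where
$t$ lies in this range is therefore $M/2$. The same holds for $D_2$, and
\eqref{eq:area} gives
\begin{equation}\label{eq:sos}
 \cD=\frac12\int_0^\infty(\Delta\hat L)^2\dd t+Q_1+Q_2,\qquad
 Q_i=\int\dd L_i(y)\int_{J(y)\setminus\mathrm{range}(h_{3-i})}
 \frac{|t-h_i(y)|}{t(1+t)}\,\dd t .
\end{equation}
In particular $\cD\ge0$.

(1) We have $\Delta\hat L=\Delta L(b)$ on $(0,\gamma)$.

(2) Say that $i=2$, and let $H=h_2(y_0)\ge\gamma$. The interval $(H,H+\delta H)$ misses
the range of $h_2$, and $\hat L_2=L_2(y_0)$ on it. By \eqref{eq:sos}, its middle third
contains a point $t$ with $|\hat L_1(t)-L_2(y_0)|^2\le6\cD/(\gamma\delta)$.

Next, $|\hat L_1(t)-L_1(y_0)|$ is at most the $\dd L_1$-measure of the set of $y$ such
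that $y<y_0$ and $h_1(y)\le t$, or $y>y_0$ and $h_1(y)>t$. For such a $y$, the interval
$J(y)$ contains one of the outer thirds of $(H,H+\delta H)$. The inner integral of $Q_1$
is then at least
\[
 \frac{(\delta H/3)^2/2}{2H(1+2H)}\ge\frac{\gamma\delta^2}{108}.
\]
So $|\hat L_1(t)-L_1(y_0)|\le108\,\cD/(\gamma\delta^2)$, and the first estimate follows.
The second one is the first one applied to the reversed profiles
$\big(R_i(b)-R_i(b-\cdot),\,L_i(b)-L_i(b-\cdot)\big)$. Indeed reversal inverts $h$ and
does not change $\cD$.

(3) By \eqref{eq:sos} we have $\hat L_1=\hat L_2$. So $L_1(b)=L_2(b)$, and the decreasing
right-continuous functions $h_i\circ L_i^{-1}$ have the same distribution, hence are
equal. Then $\psi=L_2^{-1}\circ L_1$ satisfies both relations, and it fixes the drop
points by (2).
\end{proof}

\section{Rigidity with one positive angle}\label{sec:rigidity}

\begin{theorem}\label{thm:unique}
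A divisor $\omega$ with only one positive atom has at most one solution.
\end{theorem}

We take the positive atom as origin, so that $\omega\le0$ on $\R^2\setminus\Lambda$. Let
$m_1,m_2$ be two solutions and $\sigma=m_1-m_2$. As before, $\Delta$ denotes the
difference between the values of a quantity for $m_1$ and for $m_2$. Note that
$\sigma(T)=0$, and that $\Delta u$ is the potential of $-\sigma$, hence is continuous.

\subsection{Rauzy induction}
We recall the classical geometric form of the Euclidean algorithm. Choose a basis
$\ve=(a,b)$, $\vf=(-c,d)$ of $\Lambda$ with $a,b,c,d>0$, so that $ad+bc=1$. The union of
the rectangles
\[
 U=(-a,0]\times(0,d]\qquad\text{and}\qquad V=(0,c]\times(0,b]
\]
is a fundamental domain of $\Lambda$. A \emph{step} cuts the wider rectangle along
$x=c-a$ into a left and a right part, and stacks one part on the other rectangle.
\begin{itemize}
\item \emph{Type I}, if $a>c$. The new basis is $(\ve+\vf,\vf)$, and the new rectangles
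are $U'=U^R$ and $V'=V\cup(U^L+\ve)$.
\item \emph{Type II}, if $a<c$. The new basis is $(\ve,\ve+\vf)$, and the new rectangles
are $U'=U\cup(V^R+\vf)$ and $V'=V^L$.
\end{itemize}
Every such basis has a unique predecessor, obtained by subtracting the lower vector
from the higher one. We get a bi-infinite sequence of bases. Since $a/c$ and $b/d$ are
irrational, both types occur infinitely often in both directions. The widths $a,c$ tend
to $0$ in the future, and the heights $b,d$ tend to $0$ in the past. For each basis,
\begin{equation}\label{eq:empty}
 \Lambda\cap\big((0,a+c)\times(0,b]\big)=\{\ve\}.
\end{equation}
Indeed, a vector $k\ve+l\vf$ with positive coordinates has $k\ge1$. If it is not $\ve$
and has height at most $b$, then $l\le-1$, so its abscissa is at least $a+c$.

A \emph{block} is a step of type II together with the maximal run of $r\ge0$ steps of
type I which follows it. Denote by $(\ve_l,\vf)$, $0\le l\le r$, the bases produced by
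these steps, with $\vf=(-c,d)$ and $\ve_l=\ve_0+l\vf=(a_l,b_l)$. Put $b_{-1}=0$. Up to a
translation by $\Lambda$, step number $l$ cuts the rectangle
\[
 W_l=(0,c+a_l]\times(b_{l-1},b_l]
\]
along $x=c$. The $W_l$ form a staircase. For $y\in[0,b_r]$, let $L_i(y)$ and $R_i(y)$ be
the $m_i$-masses of the parts of this staircase which lie below the height $y$, on the
left and on the right of $x=c$.

\begin{lemma}\label{lem:profile}
Each $(L_i,R_i)$ is a profile, with positive drops at $b_0,\dots,b_{r-1}$.
\end{lemma}

\begin{proof}
We omit the index $i$. On $[b_{l-1},b_l)$ we have $h(y)=|(c,c+a_l]|_y/|(0,c]|_y$. Write
$g=|(0,c]|_y$ and $\tilde g=|(0,c+a_l]|_y$. Outside of finitely many heights, Lemma
\ref{lem:riccati} gives $\dd g=-\frac12g^2\dd\nu$ and
$\dd\tilde g=-\frac12\tilde g^2\dd\nu$. Hence
\[
 \dd\log h=\dd\log(\tilde g-g)-\dd\log g=-\tfrac12\tilde g\,\dd\nu=-\tfrac12\,\dd(L+R).
\]
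At a height $y>0$ in $[b_{l-1},b_l)$, the function $u(x,\cdot)$ jumps by
$K(x)=\omega((0,x]\times\{y\})$. By \eqref{eq:empty} and our hypothesis on the signs, $K$
is non-increasing on $(0,c+a_l)$. Consequently
\begin{equation}\label{eq:jumps}
 \log\frac{|(0,c]|_y}{|(0,c]|_{y^-}}=K(c)+A(y),\qquad
 \log\frac{|(c,c+a_l]|_y}{|(c,c+a_l]|_{y^-}}=K(c)-B(y),
\end{equation}
with $0\le A(y),B(y)\le\|\omega\|$. The drop at $y$ is $A(y)+B(y)$ if $y\ne b_{l-1}$. It
is strictly larger if $y=b_{l-1}$, since the right interval shrinks there.
\end{proof}

Each block has therefore a number $\cD\ge0$, given by \eqref{eq:defD}.

\subsection{A monotone energy}
For an interval $I$ and a rectangle $W=I\times J$, let
\[
 v_I(y)=\Delta\log|I|_y,\qquad G(W)=\int_Wv_I(y)\,\dd\sigma(x,y).
\]
The function $G$ is additive when rectangles are stacked. By Lemma \ref{lem:denjoy}(1),
\begin{equation}\label{eq:Gtranslate}
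 G(W+\lambda)=G(W)-\int_W\Delta j_\lambda(y)\,\dd\sigma(x,y)\qquad(\lambda\in\Lambda).
\end{equation}
To a basis $(\ve,\vf)$ of our sequence we attach the numbers
\[
 X=\sigma(U)=-\sigma(V),\qquad Y=\Delta j_\ve(0),\qquad Z=\Delta j_\vf(0),
\]
and the \emph{energy}
\[
 E=G(U)+G(V)+q,\qquad q=YZ+(Z-Y)X-\tfrac12X^2 .
\]
Since $\sigma(T)=0$, replacing $(\mu_i,\nu_i)$ by $(t_i\mu_i,t_i^{-1}\nu_i)$ does not
change $E$.

\begin{proposition}\label{prop:monotone}
Across a block with $r$ steps of type I, the energy increases by at least $\cD+rZ^2$,
where $Z$ is taken at the end of the block.
\end{proposition}

\begin{proof}
Lemma \ref{lem:denjoy}(1) gives
\begin{gather*}
 \Delta j_\ve(y)=Y+\sigma((-a,0]\times(0,y]),\qquad
 \Delta j_\vf(y)=Z-\sigma((0,c]\times(0,y])\qquad(y\ge0),\\
 \Delta j_{\ve+\vf}(0)=\Delta j_\vf(0)+\Delta j_\ve(d)=X+Y+Z .
\end{gather*}
Consider one step, which cuts a rectangle $W$, and use primes for the new values. Let
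$S_L(y)$ and $S_R(y)$ be the $\sigma$-masses of the parts of $W^L$ and $W^R$ below the
height $y$. Put
\[
 D_W=G(W^L)+G(W^R)-G(W),\qquad P_W=\int S_L\,\dd S_R .
\]
Both numbers are unchanged when $W$ is translated by $\Lambda$.

For a step of type I we have $\sigma(W^L)=X-X'$, $\sigma(W^R)=X'$, $Y'=X+Y+Z$ and
$Z'=Z$. By \eqref{eq:Gtranslate} and an integration by parts, $G(U)+G(V)$ increases by
\[
 D_W-\int(Y+S_L+S_R)\,\dd S_L=D_W+P_W+Y(X'-X)+\tfrac12(X'^2-X^2).
\]
Moreover $q'-q=Z^2-XX'-Y(X'-X)-\frac12(X'^2-X^2)$. Thus
\begin{equation}\label{eq:typeI}
 E'-E=D_W+P_W-XX'+Z^2 .
\end{equation}

For a step of type II we have $\sigma(W^R)=X'-X$, $Y'=Y$ and $Z'=X+Y+Z$. Now
$G(U)+G(V)$ increases by
\[
 D_W-\int(Z-S_L-S_R)\,\dd S_R=D_W+P_W-Z(X'-X)+\tfrac12(X'-X)^2 .
\]
Moreover $q'-q=(X+Y)^2+Z(X'-X)-\frac12(X'-X)^2$. Thus
\begin{equation}\label{eq:typeII}
 E'-E=D_W+P_W+(X+Y)^2 .
\end{equation}

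We sum over a block. By the definition of $G$, $\sum_lD_{W_l}$ is the term $D$ of
\eqref{eq:defD}. At step number $l\ge1$ we have $-X=\Delta L(b_{l-1})$ and
$X'=\Delta R(b_l)-\Delta R(b_{l-1})$, so that
\[
 P_{W_l}-XX'=\int_{b_{l-1}}^{b_l}\Delta L\,\dd\Delta R .
\]
Also $P_{W_0}=\int_0^{b_0}\Delta L\,\dd\Delta R$. By \eqref{eq:typeI} and
\eqref{eq:typeII}, the total increase is $\cD+rZ^2$ plus a square.
\end{proof}

\subsection{A priori bounds}
A block is \emph{good} if $r\ge1$. Good blocks occur infinitely often in both
directions. Let $(\ve,\vf)$ be the basis at the end of a good block. Then $a<c$ and
$d<b$. Since $bc<1$, both $\ve$ and $\vf$ are short. The ratio $a/c$ may be arbitrarily
small, but the next lemma shows that the geometry does not degenerate with it.

\begin{lemma}\label{lem:bounds}
At the end of a good block, normalize a solution $m$ by $\mu((0,c])=1$. Then for
$0\le y\le b$,
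\[
 |(0,c]|_y\asymp|(c,c+a]|_y\asymp\mu((-a,0])\asymp1,
\]
with constants depending only on $\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:count} applied to $\ve$, the potential $u$ is uniformly bounded on
$[0,2c]\times[0,b]$. Since $U+(c,0)\subset V$, Lemma \ref{lem:denjoy}(2) gives
$m(V)\asymp1$. Hence
\[
 |I|_y\asymp\mu(I)\asymp m(I\times(0,b])\qquad\text{for }I\subset[0,2c],\ 0\le y\le b .
\]
By the same lemma, $j_\ve(0)$ is bounded and
$\mu(I+a)\asymp\mu(I)\asymp\mu(I+c)$ for $I\subset[0,c]$. We also have
$\mu((-a,0])=e^{j_\ve(0)}|(0,a]|_b$. So it remains to bound $\mu((0,a])$ from below.

Use the coordinate $t=\mu((0,x])\in[0,1]$ on $[0,c]$, and let $\phi(t)=\mu((x,x+a])$.
The identity $|I+a|_b=e^{-j_\ve(0)}\mu(I)$ shows that $\phi$ is Lipschitz, with
\[
 \phi'(t)=e^{-j_\ve(0)-u(x+a,b)}-1 .
\]
For $0<x<x'<c$, the rectangle $W=(x+a,x'+a]\times(0,b]$ misses $\Lambda$ by
\eqref{eq:empty}. Therefore
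\[
 u(x+a,b)-u(x'+a,b)=(m-\omega)(W)\ge m(W)\asymp t'-t .
\]
So $\phi(t)-\gamma t^2$ is convex for some $\gamma>0$ depending only on $\omega$. As
$\phi(\frac12)\ge0$, this yields $\phi(0)+\phi(1)\ge\gamma/2$. Finally
$\phi(1)=\mu((c,c+a])\asymp\mu((0,a])=\phi(0)$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
The energy at the end of a good block is uniformly bounded. It tends to $0$ along any
sequence of good blocks for which $\cD\to0$ and $Z\to0$.
\end{lemma}

\begin{proof}
Normalize both solutions as in Lemma \ref{lem:bounds}. By Lemma \ref{lem:riccati} and
\eqref{eq:jumps}, $v_{(0,c]}+\frac12\Delta L$ is a step function on $[0,b)$, with jumps
$\Delta A(y)$. Since $\Delta L(b)=-X$, we get
\[
 G(V)=-X\,v_{(0,c]}(b^-)+\tfrac14X^2-\sum_{0<y<b}\Delta A(y)\,\Delta L(y).
\]
Likewise $v_{(-a,0]}(y)-\frac12\sigma((-a,0]\times(0,y])$ is a step function on $[0,d)$.
We have $U+\ve-\vf=(c,c+a]\times(b-d,b]$, which is the right part of $W_r$ because
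$r\ge1$. As $\Delta j_{\ve-\vf}$ is continuous, the jump of this step function at $y$ is
$-\Delta B(y+b-d)$. Hence
\[
 G(U)=X\,v_{(-a,0]}(0)+\tfrac14X^2-\sum_{b-d<y<b}\Delta B(y)\,(\Delta R(b)-\Delta R(y)).
\]
A non-zero term in one of these sums requires an atom of $\omega$ at the height $y$, in
$V$ or in $U+\ve-\vf$ respectively. So the number of such terms is at most the number of
atoms of $\omega$ in $T$.

The numbers $v_{(0,c]}(b^-)$ and $v_{(-a,0]}(0)$ are bounded by Lemma \ref{lem:bounds},
and $Y,Z$ are bounded by Lemma \ref{lem:denjoy}(2). The factors $X$, $\Delta L(y)$ and
$\Delta R(b)-\Delta R(y)$ above are at most $\Theta$ in absolute value. So $E$ is
bounded.

Assume now that $\cD\to0$ and $Z\to0$. By Lemma \ref{lem:bounds} there is a fixed
$\gamma>0$ with $\gamma\le h_i\le1/\gamma$ on $(b-d,b)$. By monotonicity, $h_i\ge\gamma$
on $[0,b)$. Proposition \ref{prop:inequality}(1) gives $X\to0$, hence $q\to0$.

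Fix $\delta\in(0,1]$ and consider a term of one of the two sums. If both profiles have a
drop less than $\delta$ at $y$, then $|\Delta A(y)|,|\Delta B(y)|\le\delta$, and the term
is at most $\delta\Theta$ in absolute value. Otherwise it is at most
$\|\omega\|\,C(\gamma,\delta)(\cD+\sqrt{\cD})$, by Proposition \ref{prop:inequality}(2).
As $\delta$ is arbitrary, both sums tend to $0$.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
The energies at the ends of the blocks form a non-decreasing bi-infinite sequence. It is
bounded along the good blocks, hence bounded. Its increments thus tend to $0$ in both
directions. By Proposition \ref{prop:monotone}, $\cD$ and $Z$ tend to $0$ along the good
blocks. By Lemma \ref{lem:vanishing}, the sequence has limit $0$ at both ends. It is
therefore constant, and $\cD=0$ for every block.

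For a rectangle $W$ with $\sigma(W)=0$, let $\psi_W$ be the increasing homeomorphism of
its vertical side which sends the $y$-marginal of $m_1|_W$ to that of $m_2|_W$. In each
block, the map $\psi$ of Proposition \ref{prop:inequality}(3) fixes all the heights
$b_l$, by Lemma \ref{lem:profile}. So whenever a step cuts a rectangle $W$, we have
\[
 \sigma(W^L)=\sigma(W^R)=0\qquad\text{and}\qquad\psi_{W^L}=\psi_{W^R}=\psi_W .
\]
In particular $\sigma(U)=\sigma(V)=0$ for every basis. Consider the function on $T$ equal
to $\psi_U(y)-y$ on $U$ and to $\psi_V(y)-y$ on $V$. Neither cutting nor stacking changes
it, so it does not depend on the basis. It is bounded by $\max(b,d)$, which tends to $0$
in the past, so it vanishes.

Thus, for every basis, $m_1$ and $m_2$ have the same $y$-marginals on $U$ and on $V$. The
widths of these rectangles tend to $0$ in the future. By uniform continuity,
$\int\varphi\,\dd\sigma=0$ for every continuous function $\varphi$ on $T$.
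\end{proof}

By Proposition \ref{prop:dictionary}, this completes the proof of Theorem \ref{thm:B}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \cite[Theorem 1]{AGK}, we may identify $S_1$ with a torus $T$ so that its oriented
lightlike foliations are horizontal and vertical. The structure of $S_1$ and the pullback
of that of $S_2$ by the marked equivalence have the same bi-foliation and the same
divisor. They coincide by Theorem \ref{thm:B}.
\end{proof}

\section{Flexibility with two positive angles}\label{sec:flexibility}

We consider the following condition on $\Lambda$:
\begin{equation}\label{eq:H}
 \text{there are primitive vectors $\vf_j=(-c_j,d_j)\in\Lambda$ with $c_j,d_j>0$ and
 $c_jd_j\to0$.}
\end{equation}
It holds if the partial quotients of the slope of $\Fb$, in a basis of $\Lambda$, are
unbounded along both the even and the odd indices. Indeed the convergents give primitive
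vectors on which $xy$ has alternating signs, and is at most a constant divided by the
next partial quotient in absolute value. Thus \eqref{eq:H} holds for almost every pair of
slopes, and Theorem \ref{thm:C} follows from the next statement.

\begin{theorem}\label{thm:flex}
Assume \eqref{eq:H}. Let $\theta_1,\dots,\theta_n$ be non-zero, with
$\theta_1,\theta_2>0$ and $\Theta=\sum\theta_i>0$. For almost every
$(p_1,\dots,p_n)\in T^n$, the solutions for $\omega=\sum\theta_i\delta_{p_i}$ define a
continuum of isometry classes of singular $\dS$-tori.
\end{theorem}

\subsection{Reduction to the circle}
Let $\tau_j\colon T\to\R/\Z$ be the homomorphism $(x,y)\mapsto d_jx+c_jy$. Let
$\Gamma$ be the function on $\R/\Z$ equal to $t(1-t)/2$ on $[0,1]$. It is
$\frac12$-Lipschitz, and $(\Gamma*\kappa)''=\kappa$ for every measure $\kappa$ of mass
zero.

\begin{lemma}\label{lem:limit}
Let $m_j$ be solutions for divisors $\omega_j$ of mass $\Theta$, supported in a fixed
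finite set $P$, with $\|\omega_j\|$ bounded. Assume that, along a subsequence, each
$\tau_j(p)$ with $p\in P$ converges to a point of a finite set $\Sigma$, that
$(\tau_j)_*\omega_j\to\bar\omega$ and that $(\tau_j)_*m_j\to\bar m$. Then
$w=\Gamma*(\bar\omega-\bar m)$ has the following properties.
\begin{enumerate}
\item[(a)] The measure $\bar m$ is supported by the set where $w$ is maximal.
\item[(b)] On every compact arc disjoint from $\Sigma$, $w$ has the form $A-B|t-t_0|$ with
$B\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $w_j=\Gamma*(\tau_j)_*(\omega_j-m_j)$ are equi-Lipschitz and converge
uniformly to $w$. Fix a large $j$, and put $\kappa=\omega_j-m_j$ and $N=1/(c_jd_j)$. We
rescale the two axes so that $\vf_j=(-1,1)$. The covolume becomes $N$, and
$\tau_j=(x+y)/N$. Let
\[
 g(x,y)=\log m_j\big((x,x+1]\times(y,y+1]\big).
\]
We claim that, with errors uniform in $j$ and in the point,
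\begin{equation}\label{eq:ld}
 g=N\,w_j\circ\tau_j+\mathrm{const}_j+O(1).
\end{equation}

The vector $\vf_j$ is short, so translations by $(1,0)$ and $(0,1)$ change $m_j$ by a
bounded factor. Hence $g$ changes by $O(1)$ when each coordinate moves by at most $1$. It
has in particular bounded oscillation on the fibres of $\tau_j$. We can thus write
\[
 g=N\,w_j\circ\tau_j+\mathrm{const}_j+\phi\circ\tau_j+O(1),
\]
where $\phi$ is a function on $\R/\Z$ with $\phi(0)=0$ and $\sup|\phi|<\infty$.

By \eqref{eq:count}, a rectangle of size $1\times(N+1)$ or $(N+1)\times1$ contains a
bounded number of lifts of each point. So the potential $u$ has bounded oscillation on
the unit squares of $[0,N+1]^2$. For $0\le x\le N$, the mixed increment of $g$ on
$W=(0,x]^2$ is therefore $\kappa(W)+O(1)$.

Let $\kappa'$ be the average of the translates of $\kappa$ by $s\vf_j$, $s\in[0,1]$. Then
$\kappa'=\partial_x\partial_y(N\,w_j\circ\tau_j)$. The lifts in $W$ of a point of $T$ lie
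on at most three lines parallel to $\vf_j$. On each of these lines, translating by
$s\vf_j$ changes their number by at most one. So $\kappa(W)=\kappa'(W)+O(1)$. Comparing
mixed increments, we obtain $\phi(2t)-2\phi(t)=O(1)$ for all $t$. Hence
$2\sup|\phi|\le\sup|\phi|+O(1)$, which proves \eqref{eq:ld}.

(a) The squares $C_k=(k,k+1]\times(0,1]$ with $0\le k\le N+1$ cover $T$, and
$\tau_j=k/N+O(1/N)$ on $C_k$. Since $g$ is uniformly bounded above, \eqref{eq:ld} gives
\[
 m_j(C_k)=O\big(e^{-N(\max w_j-w_j(k/N))}\big).
\]
The claim follows by summing over $k$.

(b) Consider the integers $k$ such that $k/N$ lies in a lift of the arc. For large $j$,
the square $(k-1,k+1]\times(0,2]$ contains no atom of $\omega_j$. Its quadrants are
$C_{k-1}$, $C_k$, $C_k+\vf_j$ and $C_{k+1}+\vf_j$. With $z_k=(e^{m_j(C_k)/2}-1)^{-1/2}$,
relation \eqref{eq:four} becomes the classical recurrence
\[
 z_{k-1}z_{k+1}=1+z_k^2 .
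\]
Subtracting two consecutive relations shows that $(z_{k-1}+z_{k+1})/z_k$ is a constant,
and this constant exceeds $2$. So $z_k=c_+e^{\beta k}+c_-e^{-\beta k}$ with $\beta>0$, and
the recurrence forces $c_+c_->0$. As $m_j(C_k)$ is bounded, there is $k_0\in\R$ with
\[
 \log m_j(C_k)=-2\log z_k+O(1)=\mathrm{const}_j-2\beta|k-k_0|+O(1).
\]
By \eqref{eq:ld}, $w_j$ is within $O(1/N)$ of a function $A-B|t-t_0|$ on the arc. We may
take $t_0$ in the arc. Then $A$ and $B$ are bounded, and we pass to the limit.
\end{proof}

\subsection{Stable positions}
Let $\bar\omega$ be a finitely supported signed measure of mass $\Theta$ on $\R/\Z$. For
$s\in\R/\Z$, put $w^s=\Gamma*(\bar\omega-\Theta\delta_s)$.

\begin{definition}
The point $s$ is \emph{stable} for $\bar\omega$ if it is the only maximum point of $w^s$,
and if the slope of $w^s$ is at least $\Theta/2$ just before $s$ and at most $-\Theta/2$
just after $s$. This implies $\bar\omega(\{s\})\le0$.
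\end{definition}

\begin{lemma}\label{lem:two}
If $\theta_1,\theta_2>0$, there are $t_1,\dots,t_n\in\R/\Z$, not necessarily distinct,
such that $\bar\omega=\sum\theta_i\delta_{t_i}$ has two distinct stable points.
\end{lemma}

\begin{proof}
We may assume that $\theta_1\le\theta_2$.

\textbf{Case 1: $\theta_1<\Theta$.} Take $t_1=0$, the other $t_i$ equal to $\frac12$, and
$s=\theta_1/(2\Theta)$. The slopes of $w^s$ on $(0,s)$, $(s,\frac12)$ and $(\frac12,1)$ are
$\frac\Theta2$, $-\frac\Theta2$ and $\frac\Theta2-\theta_1$, since these values have the
right jumps and mean zero. As $w^s$ is convex away from $s$, the point $s$ is stable. By
symmetry, so is $-s\neq s$.

\textbf{Case 2: $\theta_1\ge\Theta$.} Take $t_1=-\Theta/(8\theta_1)$,
$t_2=\Theta/(8\theta_2)$, and the other $t_i$ equal to $0$. Up to a constant, $w^0$
vanishes outside of $[t_1,t_2]\subset[-\frac18,\frac18]$. On this arc it is a tent of
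height $\Theta/8$, with slopes $\theta_1$ and $-\theta_2$. So $0$ is stable. Up to a
constant, $w^{1/2}=w^0+\frac\Theta2\dist(\cdot,0)$. This function is at most $3\Theta/16$
on $[t_1,t_2]$ and equals $\Theta/4$ at $\frac12$. So $\frac12$ is stable.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $s$ be stable for $\bar\omega$, and let $\Sigma$ be a finite set containing $s$,
$s+\frac12$ and the support of $\bar\omega$. There are $\varepsilon,\rho_0>0$ with the
following property. Let $\rho\ge0$, and let $\bar m$ be a positive measure of mass
$\Theta$ such that
\[
 w=\Gamma*\big(\bar\omega+\rho(\delta_{s+1/2}-\delta_s)-\bar m\big)
\]
satisfies \emph{(a)} and \emph{(b)} of Lemma \ref{lem:limit}. If $\rho\ge\rho_0$, or if
$\int\dist(\cdot,s)\,\dd\bar m\le2\varepsilon$, then $\bar m=\Theta\delta_s$.
\end{lemma}

\begin{proof}
Up to a constant, $w=w^s-\frac\rho2\dist(\cdot,s)+v$ with
$v=\Gamma*(\Theta\delta_s-\bar m)$. The slopes of $w^s+v$ are bounded independently of
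$\bar m$. So for large $\rho$ the only maximum point of $w$ is $s$, and (a) concludes.

In the second case $|v|\le\varepsilon$. Choose $\delta>0$ such that
$J=[s-2\delta,s+2\delta]$ meets $\Sigma$ only at $s$. Then $w$ is concave on $J$. If
$\varepsilon$ is small enough, independently of $\rho$, all maximum points of $w$ are
within $\delta$ of $s$. By (a), so is the support of $\bar m$.

Suppose that $\bar m$ charges $(s,s+\delta]$. By (b), there are $t_0$ in this interval and
$B>0$ such that $w'=B$ on $(s,t_0)$ and $w'=-B$ just after $t_0$. By concavity $t_0$ is the
only maximum point of $w$. Hence $\bar m=\Theta\delta_{t_0}$ and $B=\Theta/2$. But on
$(s,t_0)$ we then have $v'=\Theta(1-(t_0-s))<\Theta$ and $(w^s)'\le-\Theta/2$, so
$w'<\Theta/2$. This is a contradiction. The left side of $s$ is symmetric.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:flex}}
Let $t_1,\dots,t_n$ and the stable points $s^0\neq s^1$ be given by Lemma \ref{lem:two}.
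Let $\Sigma$ consist of these points and of $s^0+\frac12$, $s^1+\frac12$. Take
$\varepsilon,\rho_0$ as in Lemma \ref{lem:isolated} for both stable points, with moreover
\begin{equation}\label{eq:eps}
 2\varepsilon<\Theta\dist(s^0,s^1).
\end{equation}

\textbf{Step 1: choice of the scales.} We may assume that the $\vf_j$ are distinct, hence
pairwise non-proportional. For $(p_1,\dots,p_n)$ uniformly distributed in $T^n$, the random
vectors $(\tau_j(p_i))_{1\le i\le n}$ are then uniform and pairwise independent. By the
Borel--Cantelli lemma for pairwise independent events, they almost surely accumulate at
$(t_1,\dots,t_n)$. Fix such points $p_i$, and pass to a subsequence so that
$\tau_j(p_i)\to t_i$ for all $i$ and $|\vf_{j+1}|\ge2^j|\vf_j|$.

For any sequence $(s_j)$ in $\R/\Z$, there is then $z\in T$ with $\tau_j(z)-s_j\to0$.
Indeed $\tau_j$ has a gradient of norm $|\vf_j|$. We can thus choose inductively vectors
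$\zeta_j$ with $|\zeta_j|\le1/|\vf_j|$ and $\tau_j(\zeta_1+\dots+\zeta_j)=s_j$, and take
$z=\sum\zeta_j$.

\textbf{Step 2: a self-improving estimate.} Fix a sequence $(s_j)$ with values in
$\{s^0,s^1\}$. Choose $z,z'\in T$ with $\tau_j(z)-s_j\to0$ and
$\tau_j(z')-s_j\to\frac12$. Put
\[
 \omega^\rho=\omega+\rho(\delta_{z'}-\delta_z),\qquad
 M_j(m)=\int_T\dist(\tau_j,s_j)\,\dd m .
\]
We claim that there is $j_0$ such that, for all $j\ge j_0$, all $\rho\in[0,\rho_0]$ and
every solution $m$ for $\omega^\rho$,
\begin{equation}\label{eq:bootstrap}
 \big(\rho=\rho_0\ \text{ or }\ M_j(m)\le2\varepsilon\big)\quad\Longrightarrow\quad
 M_j(m)\le\varepsilon .
\end{equation}
Otherwise there are counterexamples $(\rho_j,m_j)$ for infinitely many $j$. Extract a
subsequence along which $s_j$ is a constant $s$, the same alternative holds, and $\rho_j$
and $(\tau_j)_*m_j$ converge. By Lemmas \ref{lem:limit} and \ref{lem:isolated},
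$(\tau_j)_*m_j\to\Theta\delta_s$. Then $M_j(m_j)\to0$, a contradiction.

\textbf{Step 3: a solution which follows $(s_j)$.} Let
$\chi\colon[0,\infty)\to[0,\rho_0]$ be continuous, equal to $0$ on $[0,\varepsilon]$ and to
$\rho_0$ on $[2\varepsilon,\infty)$. For $k\ge j_0$, put
\[
 \rho(m)=\chi\Big(\max_{j_0\le j\le k}M_j(m)\Big).
\]
Proposition \ref{prop:existence} gives a measure $m$ which is a solution for
$\omega^{\rho(m)}$. Either $\rho(m)=\rho_0$, or $M_j(m)\le2\varepsilon$ for
$j_0\le j\le k$. In both cases \eqref{eq:bootstrap} gives $M_j(m)\le\varepsilon$ for
$j_0\le j\le k$. Hence $\rho(m)=0$, and $m$ is a solution for $\omega$. Letting
$k\to\infty$ and using Lemma \ref{lem:closed}, we get a solution for $\omega$ with
$M_j(m)\le\varepsilon$ for all $j\ge j_0$.

\textbf{Step 4: counting.} By \eqref{eq:eps}, two sequences $(s_j)$ which yield the same
solution agree for all large $j$. There is thus a continuum of solutions for $\omega$.

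An isometry between two of the corresponding structures preserves the bi-foliation, so it
lifts to a map $(x,y)\mapsto(g_1(x),g_2(y))$. The projections of $\Lambda$ to the axes are
dense, so the isometry is determined by its action on $\Lambda$ and by the image of $p_1$,
which is one of the $p_i$. Only countably many homeomorphisms of $T$ can therefore occur.
Each isometry class contains at most countably many solutions, and the theorem follows.
\qed

\end{document}
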